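\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{The Maier--Pomerance bound for Jacobsthal function\\ with a few repeated primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of Maier and Pomerance, the longest interval that can be covered by one residue class for each prime $p\leq y$ has length $y(\ln y)^{2+o(1)}$. All known constructions give $o(y\ln y)$. We prove that the conjectured length is attained if the primes below $\exp((\ln\ln y)^5)$ may be used twice. It is also attained if one adds $o(\pi(y))$ classes of total density $o(1)$. Using twice only the primes below a fixed power of $\ln y$, we exceed $y\ln y$ by more than any power of $\ln\ln y$. The conjecture itself remains open.
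\end{abstract}

\section{Introduction and main results}

For a natural number $N$, the Jacobsthal function $j(N)$ is the greatest number of consecutive integers each of which has a common factor with $N$. Let $P(y)$ be the product of the primes $p\leq y$. By the Chinese remainder theorem, $j(P(y))$ is the greatest $m$ for which $\{1,\ldots,m\}$ can be covered by one residue class for each prime $p\leq y$.

We write $\ln_2,\ln_3,\ldots$ for the iterated logarithms. Rankin \cite{Ra} showed that $j(P(y))\gg y\ln y\ln_3y/(\ln_2y)^2$, and Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} gained a factor $\ln_2y$. The present record comes from the tilted sieve.

\begin{theoremm}[GPT-5.6 Sol, see \cite{Fr}]
For large $y$,
\[
j(P(y))\gg \frac{y\ln y}{\ln_3y}.
\]
\end{theoremm}

In the other direction, Iwaniec \cite{Iw} proved $j(P(y))\ll y^2$, and logarithmic factors were recently saved in \cite{OA2}. Maier and Pomerance \cite{MP} conjectured that
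\begin{equation}\label{MP}
j(P(y))=y(\ln y)^{2+o(1)}.
\end{equation}
The exponent of $\ln y$ in the lower bound has been equal to $1$ since the 1930s. The exponent $2$ does appear in the latest bound for gaps between primes \cite{OA1}, but that argument needs primes larger than $y$ and gives no bound for $j(P(y))$.

Kalmynin and Konyagin \cite{KK} obtained larger exponents for the function $j_f$, in which the consecutive integers $x+i$ are replaced by $x+f(i)$ for a polynomial $f$. There a positive proportion of the primes remove several classes each, so the dimension of the sieve exceeds one. Here we ask how little must be added to the classical sieve in order to reach \eqref{MP}.

\begin{definition}
Let $J(y,z)$ be the greatest $m$ for which there are integers $x,x'$ such that every $1\leq i\leq m$ satisfies
\[
(x+i,P(y))>1\quad\text{or}\quad (x'+i,P(z))>1.
\]
\end{definition}

Thus the primes up to $z$ may be used twice, and $J(y,1)=j(P(y))$. In the second section we prove our main result.

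\begin{theorem}\label{T1}
Let $y$ be large and $m=y(\ln y)^2/(\ln_2y)^{11}$.
\begin{itemize}
\item[i)] We have $J\bigl(y,\exp((\ln_2y)^5)\bigr)\geq\lfloor m\rfloor$.
\item[ii)] The integers in $[1,m]$ can be covered by one class for each prime $p\leq y$ together with $O(\pi(y)/\ln_2y)$ further classes whose moduli are primes in $(y/\ln y,y]$.
\end{itemize}
\end{theorem}

\begin{remark}
In part i) only $y^{o(1)}$ classes are added, and they lower the density of the sifted set by at most a power of $\ln_2y$. In part ii) the added classes have total density $o(1)$, so the number of classes and the Mertens product are both asymptotically unchanged. Nevertheless, in both cases the length exceeds the record for $j(P(y))$ by a factor $(\ln y)^{1-o(1)}$.
\end{remark}

A still smaller change is enough to pass the level $y\ln y$. This is the subject of the third section.

\begin{theorem}\label{T2}
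There is an absolute constant $C$ such that the following holds for large $y$ and $m=y\ln y\,(\ln_2y)^{\ln_4y}$.
\begin{itemize}
\item[i)] We have $J(y,(\ln y)^C)\geq\lfloor m\rfloor$. The primes that are actually used twice have reciprocal sum $O(1)$.
\item[ii)] The integers in $[1,m]$ can be covered by at most $C$ classes for each prime in $(y/\ln y,\,y/\ln_2y]$ and one class for each other prime $p\leq y$.
\end{itemize}
\end{theorem}

We were not able to remove the repeated primes altogether. In particular, these theorems do not improve the known bounds for $j(P(y))$ itself or for gaps between primes.

The heuristic argument for \eqref{MP} uses a uniform prime tuples conjecture to find residue classes with unusually many primes. Our proofs need no such classes, and they do not use Maynard's weights. We take classes with an ordinary number of elements to be covered, and select those in which all these elements happen to survive a random sieve.

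Several ingredients are borrowed. The outer scheme is that of Erd\H os and Rankin. The bias towards the zero class, and the covering of whole groups of survivors weighted by the reciprocal of their survival probability, come from the tilted sieve \cite{Fr}, where this grouping is applied to composite numbers. Similar weights occur in \cite{FGKMT,FKMPT}. For Theorem \ref{T2} we also use large primes of many different sizes, as in \cite{FKMPT}, and the hypergraph covering theorem of \cite{FGKMT}.

\section{Proof of the main theorem}

The classes are chosen in three steps. First, the primes up to $y_0=y/\ln y$ receive random classes. Next, primes from $(y_0,y/2]$ cover all but $o(y/\ln y)$ of the remaining numbers. Finally, each number still left gets its own prime from $(y/2,y]$. The last step is always possible by the prime number theorem, so we discuss only the first two.

Throughout, $y$ is large, the letters $p,q$ denote primes, and implied constants are absolute. The first step depends on parameters
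\[
y\leq m\leq y(\ln y)^2,\qquad 2\leq u\leq\ln_2y,\qquad 1\leq h\leq(\ln_2y)^3.
\]
Put
\[
K_0=\frac{\ln y}{(\ln_2y)^2},\qquad z_0=K_0^{100},\qquad z_1=y^{1/u},\qquad \tau=\frac1{\ln z_1}=\frac{u}{\ln y},
\]
\[
\beta_q=\begin{cases}1,&q\leq z_0,\\ q^{-\tau},&z_0<q\leq z_1,\\ 0,&z_1<q\leq y_0.\end{cases}
\]
For each $q\leq y_0$ we take a uniformly random class modulo $q$ with probability $\beta_q$, and the zero class otherwise. For $z_0<q\leq z_0^h$ we take in addition a second, uniformly random class. All choices are independent. Note that $z_0^h<z_1$, and that no prime is repeated when $h=1$.

Let $S$ be the set of positive integers $n\leq m$ lying in none of these classes. Then $S\subset V=V_1\cup V_2$, where
\begin{align*}
V_1&=\{n\leq m:\ n\text{ has a prime factor greater than }y_0\},\\
V_2&=\{n\leq m:\ n\text{ is }z_1\text{-smooth}\}.
\end{align*}
Since $m/y_0\leq(\ln y)^3$, no element of $V$ has a prime factor in $(z_1,y_0]$.

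Suppose that $\ln_2y\leq K\leq K_0$ and put $w=K^{100}$. For $e\subset V$ let $\sigma(e)=\sigma_K(e)$ be the probability that $e$ avoids all the classes chosen for the primes in $(w,z_1]$. The first class modulo $q$ avoids a set $E\subset\mathbb Z/q\mathbb Z$ with probability
\begin{equation}\label{local}
\rho_q(E)=\begin{cases}1-\beta_q|E|/q,&0\notin E,\\ \beta_q(1-|E|/q),&0\in E.\end{cases}
\end{equation}
Denote by $v_*$ the product of the primes from $(z_0,z_1]$ that divide $v$. We have
\[
\sum_{q\leq z_1}\frac{1-\beta_q}{q}\leq\tau\sum_{q\leq z_1}\frac{\ln q}{q}\ll1,
\]
so \eqref{local} and Mertens' theorem give, for $v\in V$,
\begin{equation}\label{upper}
\sigma(v):=\sigma(\{v\})\ll\frac{u\ln K}{h\ln y}\,v_*^{-\tau}\leq\frac{K^2}{\ln y}.
\end{equation}
On the other hand, $K\tau\leq1/\ln_2y$. Hence for $|e|\leq K$ we have uniformly
\begin{equation}\label{lower}
\sigma(e)\geq m^{-K\tau}\prod_{w<q\leq z_1}\left(1-\frac Kq\right)^2\geq y^{-o(1)}.
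\end{equation}

We first show that two sets of size at most $K$ survive almost independently, on average over a linear family.

\begin{lemma}\label{corr}
Let $\ln_2y\leq K\leq K_0$. Let $T$ be a set of at least $y/(\ln y)^3$ integers from $[1,y]$. Let $\mathcal F$ be a family of at most $(\ln y)^4$ forms $\alpha t+\alpha'$ with integer coefficients and $0<|\alpha|\leq(\ln y)^3$. Suppose that $e_0\subset e\subset V$, $|e_0|\leq1$ and $|e|\leq K$. For each $t\in T$ let $e_t\subset V$ satisfy
\[
|e_t|\leq K,\qquad e_t\cap e=e_0,\qquad e_t\setminus e_0\subset\{F(t):F\in\mathcal F\}.
\]
Then
\[
\frac1{|T|}\sum_{t\in T}\frac{\sigma(e\cup e_t)\sigma(e_0)}{\sigma(e)\sigma(e_t)}\leq1+O(K^{-30}).
\]
\end{lemma}

\begin{proof}
Fix $t$ and $q\in(w,z_1]$. Let $E,E',E_0$ be the images of $e,e_t,e_0$ modulo $q$, and let $a,a',a_0$ be their sizes. Put $\nu=|(E\cap E')\setminus E_0|$. Since $(a-a_0)(a'-a_0)\geq0$ and $a,a'\leq q/4$, for $0\leq\xi\leq1/q$ we have
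\[
R(\xi):=\frac{(1-\xi|E\cup E'|)(1-\xi a_0)}{(1-\xi a)(1-\xi a')}\leq1+\frac{\xi\nu}{(1-\xi a)(1-\xi a')}\leq1+\frac{2\nu}q.
\]
By \eqref{local}, the ratio $\rho_q(E\cup E')\rho_q(E_0)/(\rho_q(E)\rho_q(E'))$ is
\begin{itemize}
\item equal to $R(\beta_q/q)$ if $0\notin E\cup E'$;
\item equal to $R(1/q)$ if $0\in E_0$;
\item at most $R(1/q)$ if $0$ lies in exactly one of $E,E'$, because $(1-\xi a_0)/(1-\xi b)$ is non-decreasing in $\xi$ for $b\geq a_0$;
\item at most $\beta_q^{-1}R(1/q)(1+2/q)$ if $0\in(E\cap E')\setminus E_0$, in which case $\nu\geq1$.
\end{itemize}
The second class, if there is one, contributes the factor $R(1/q)$. Also, $\nu$ does not exceed the number of pairs $n\in e\setminus e_0$, $n'\in e_t\setminus e_0$ with $q\mid n'-n$. Put
\[
\psi(D)=\sum_{q\mid D,\ w<q\leq z_1}\frac1q,
\]
and let $G_t$ be the maximum of $\psi(n'-n)$ over $n\in e\setminus e_0$, $n'\in e_t\setminus e_0$ (zero if there are no such pairs). Let $\Delta_t$ be the product of the primes from $(z_0,z_1]$ which divide both an element of $e\setminus e_0$ and an element of $e_t\setminus e_0$. Multiplying over $q$, we obtain
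\[
\frac{\sigma(e\cup e_t)\sigma(e_0)}{\sigma(e)\sigma(e_t)}\leq\Delta_t^{\tau}\exp(6K^2G_t).
\]
By the Cauchy--Schwarz inequality, it is enough to show that each of $\exp(12K^2G_t)$ and $\Delta_t^{2\tau}$ has mean value $1+O(K^{-30})$ on $T$.

Consider $G_t$ first. A non-zero difference $n'-n$ has at most $\ln y$ prime factors greater than $w$. So if $K^{50}\geq\ln y$, then $G_t\leq K^{-50}$, which suffices. Otherwise put $\theta=K^{40}<(\ln y)^{4/5}$. We have
\[
\exp(\theta\psi(D))\leq\sum_{d\mid D}\frac{(2\theta)^{\omega(d)}}{d},
\]
where $d$ runs over products of distinct primes from $(w,z_1]$. For $F(t)=\alpha t+\alpha'$ in $\mathcal F$ and $n\in e$, the congruence $F(t)\equiv n\pmod d$ has at most $|\alpha|(y/d+1)$ solutions in $[1,y]$. Therefore
\[
\sum_{t\leq y}\exp(\theta\psi(F(t)-n))\leq|\alpha|\left(y\prod_{q>w}\Bigl(1+\frac{2\theta}{q^2}\Bigr)+\prod_{q\leq z_1}\Bigl(1+\frac{2\theta}q\Bigr)\right)\ll y(\ln y)^3.
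\]
Summing over $F$ and $n$, we see that the mean of $\exp(\theta G_t)$ on $T$ is at most $(\ln y)^{12}$. By H\"older's inequality, the mean of $\exp(12K^2G_t)$ is at most
\[
\exp(144K^{-38}\ln_2y)=1+O(K^{-37}).
\]

Now consider $\Delta_t$. At most $(\ln y)^2$ primes $q>z_0$ divide an element of $e$. Such a prime can divide $\Delta_t$ only when $t$ lies in one of at most $(\ln y)^4$ classes modulo $q$. Hence the proportion of $t\in T$ with $\Delta_t>1$ is $O((\ln y)^9/z_0)$. If $\Delta_t\leq y$, then $\Delta_t^{2\tau}\leq(\ln y)^2$. So the $t$ with $1<\Delta_t\leq y$ contribute $O((\ln y)^{11}/z_0)=O(K^{-30})$ to the mean.

If $\Delta_t>y$, then some set of at most $1+\ln y/\ln z_0$ prime factors of $\Delta_t$ has product greater than $y$. These primes and the residues of $t$ modulo them determine $t$. The number of such $t$ is therefore at most
\[
\bigl(2(\ln y)^6\bigr)^{1+\ln y/\ln z_0}\leq y^{1/10}.
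\]
Since always $\Delta_t^{2\tau}\leq m^{2K\tau}=y^{o(1)}$, their contribution is negligible.
\end{proof}

The next lemma supplies the classes for the second step. Its only assumption on the set to be covered is an upper bound for the number of its elements in a class.

\begin{lemma}\label{main}
Let $\ln_2y\leq K\leq K_0$ and $y_0\leq Q\leq y/4$, and let $\mathcal P$ be the set of primes in $(Q,2Q]$. Let $W\subset V$ be a fixed set, and call a class modulo $p\in\mathcal P$ \emph{small} if it contains at most $K$ elements of $W$. Suppose that for each $v\in W$ the class $v\bmod p$ is small for at least half of the primes $p\in\mathcal P$.

Then there are measures $\mu_p$ on $\mathbb Z/p\mathbb Z$, $p\in\mathcal P$, depending on the outcome of the first step, with the following properties. Each $\mu_p$ has total mass at most $1$, is supported on small classes, and gives every class mass at most $y^{-9/10}$. For an absolute constant $c>0$, the expected number of $v\in W\cap S$ for which the inequality
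\begin{equation}\label{degree}
\sum_{p\in\mathcal P}\mu_p(v\bmod p)\geq\frac{c\,h\,v_*^{\tau}}{u\ln K}
\end{equation}
fails is $O(y/(K\ln y))$.
\end{lemma}

\begin{proof}
Fix the classes of the primes $q\leq w=K^{100}$, and let $W'$ be the set of elements of $W$ that avoid them. All expectations below are conditional on this choice, and the estimates are uniform in it. Let $e_{p,b}$ be the intersection of $W'$ with the class $b\bmod p$ if this class is small, and the empty set otherwise. Put
\[
X_{p,b}=\frac{\mathbf 1(e_{p,b}\subset S)}{\sigma(e_{p,b})},\qquad Z_p=\frac1p\sum_{b=1}^pX_{p,b},
\]
so that $\E X_{p,b}=\E Z_p=1$. We define $\mu_p(b)=X_{p,b}/(2p)$ if the class $b$ is small and $Z_p\leq2$, and $\mu_p(b)=0$ otherwise. In view of \eqref{lower}, only the last assertion of the lemma needs a proof.

For fixed $p$ and $b$ apply Lemma \ref{corr} with $e=e_{p,b}$, $e_0=\emptyset$, $T=\{1,\ldots,p\}\setminus\{b\}$, $e_t=e_{p,t}$ and the forms $t+lp$, $0\leq l\leq(\ln y)^3$. The diagonal terms satisfy $\E X_{p,b}^2\leq y^{o(1)}$ by \eqref{lower}. We get
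\begin{equation}\label{var}
\E(Z_p-1)^2\ll K^{-30}.
\end{equation}

Next, take $v\in W'$ and let $T_v$ be the set of $p\in\mathcal P$ for which $v\bmod p$ is small. For distinct $p,p'\in T_v$ the sets $e_{p,v}$ and $e_{p',v}$ meet only in $v$, since $pp'>m$. Moreover,
\[
\E(X_{p,v}\mid v\in S)=\frac1{\sigma(v)},\qquad
\E(X_{p,v}X_{p',v}\mid v\in S)=\frac1{\sigma(v)^2}\cdot\frac{\sigma(e_{p,v}\cup e_{p',v})\sigma(v)}{\sigma(e_{p,v})\sigma(e_{p',v})}.
\]
We sum over $p'$ by Lemma \ref{corr}, taking $e_0=\{v\}$, $T=T_v\setminus\{p\}$ and the forms $lt+v$, $0<|l|\leq(\ln y)^3$. The diagonal is again negligible by \eqref{lower}. By Chebyshev's inequality, given $v\in S$, with probability $1-O(K^{-30})$ we have $\sum_{p\in T_v}X_{p,v}\geq|T_v|/(2\sigma(v))$. In that case
\begin{equation}\label{full}
\sum_{p\in T_v}\frac{X_{p,v}}{2p}\geq2D(v),\qquad\text{where } D(v)=\frac{|\mathcal P|}{32Q\sigma(v)}.
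\end{equation}
By \eqref{upper}, we have $D(v)\gg hv_*^\tau/(u\ln K)\geq K^{-2}$.

Counting the pairs $(v,p)$ with $v\in W$ and $v\bmod p$ small gives $|W|\leq4QK\leq Ky$. So, by \eqref{upper}, the expected number of $v\in W\cap S$ for which \eqref{full} fails is $O(K^{-27}y/\ln y)$.

It remains to discard the primes with $Z_p>2$. Let $L(v)$ be their contribution to the sum in \eqref{full}. Since $Z\leq2(Z-1)^2$ for $Z>2$, we deduce from \eqref{var} that
\[
\E\sum_{v\in W'}L(v)\leq K\sum_{p\in\mathcal P}\E\bigl(Z_p\mathbf 1(Z_p>2)\bigr)\ll\frac{K^{-29}y}{\ln y}.
\]
Hence the expected number of $v$ with $L(v)>D(v)$ is also $O(K^{-27}y/\ln y)$. For all remaining $v\in W\cap S$ the left side of \eqref{degree} is at least $D(v)$.
\end{proof}

For $W=V_1$ the hypothesis of Lemma \ref{main} will follow from Markov's inequality and the next estimate.

\begin{lemma}\label{size}
Let $Q$ and $\mathcal P$ be as above and $1\leq v\leq m$. The number of $n\in V_1\setminus\{v\}$ with $n\equiv v\pmod p$, averaged over $p\in\mathcal P$, is
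\[
\ll\frac{m(\ln_2y)^4}{Q\ln y}.
\]
\end{lemma}

\begin{proof}
We use the standard upper bound sieve \cite[Theorem 2.2]{HaRi}: if $g(q)\leq2$ classes are removed for each odd prime $q\leq z$, then an interval of length $X\geq z$ retains $\ll X\prod_{2<q\leq z}(1-g(q)/q)$ integers.

We must count the solutions of $v+lp=dr$ with $p\in\mathcal P$, $r>y_0$ prime, $0<|l|\leq m/Q$ and $d\leq(\ln y)^3$. Fix $l$ and $d$ and put $s=(l,d)$. The integer solutions $(p,r)$, if there are any, have the form
\[
p=p_0+td/s,\qquad r=r_0+tl/s,
\]
and $t$ is confined to an interval of length $Qs/d\geq\sqrt y$. For a prime $q\leq y^{1/4}$ not dividing $ldv$, the conditions $q\nmid p$ and $q\nmid r$ exclude two distinct classes of $t$. So the number of solutions is
\[
\ll\frac{Qs}{d(\ln y)^2}\left(\frac{|ldv|}{\varphi(|ldv|)}\right)^2\ll\frac{Qs(\ln_2y)^2}{d(\ln y)^2}.
\]
Furthermore,
\[
\sum_{l,d}\frac{(l,d)}d\ll\sum_{s\leq(\ln y)^3}s\cdot\frac{m}{Qs}\cdot\frac{\ln_2y}{s}\ll\frac mQ(\ln_2y)^2.
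\]
Division by $|\mathcal P|\gg Q/\ln y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take
\[
m=\frac{y(\ln y)^2}{(\ln_2y)^{11}},\qquad u=\frac{10\ln_2y}{\ln_3y},\qquad Q=\frac{y}{(\ln_2y)^4}.
\]
Each prime in $(Q,2Q]$ will be used $k$ times. For part i) we set $h=\lfloor(\ln_2y)^3\rfloor$ and $k=1$. For part ii) we set $h=1$ and $k=\lfloor(\ln_2y)^3\rfloor$.

The number of $X^{1/s}$-smooth integers up to $X$ is $Xs^{-(1+o(1))s}$ when $s\to\infty$ and $s\leq\sqrt{\ln X}$, see \cite{CEP}. Hence $|V_2|\leq m(\ln y)^{-10+o(1)}=o(y/\ln y)$, and $V_2$ can be left for the third step.

The average in Lemma \ref{size} is $O(\ln y/(\ln_2y)^3)=o(K_0)$. Thus Lemma \ref{main} applies with $W=V_1$ and $K=K_0$. Fix an outcome of the first step for which \eqref{degree} fails for only $o(y/\ln y)$ elements of $V_1\cap S$. For each $p\in\mathcal P$ draw $k$ classes independently according to $\mu_p$, making no choice with the remaining probability. An element satisfying \eqref{degree} is missed with probability at most
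\[
\exp\left(-\frac{chk}{u\ln K_0}\right)\leq\exp\left(-\frac c{20}\ln_2y\ln_3y\right)\leq(\ln y)^{-10}.
\]
Consequently, some choice leaves $o(y/\ln y)$ numbers uncovered, and the third step finishes the covering.

In part i) the repeated primes do not exceed $z_0^h\leq\exp((\ln_2y)^5)$. In part ii) the number of additional classes is at most $k|\mathcal P|\ll\pi(y)/\ln_2y$.
\end{proof}

\section{Bounded perturbations}

To prove Theorem \ref{T2} we have to keep $hk$ bounded, so we must compensate for both factors in the denominator of \eqref{degree}. We take $u$ of order $\ln_3y$. The smooth numbers are then no longer negligible, but the factor $v_*^\tau$ allows us to cover them. For $V_1$ we apply Lemma \ref{main} to many ranges of primes, each with its own $K$. The sum of $1/\ln K$ over these ranges also has order $\ln_3y$, and this cancels $u$.

Each element of $V_1$ then receives only a bounded total weight, and independent choices are not efficient enough. We replace them by the following result.

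\begin{lemma}\label{nibble}
There is an absolute constant $C_0\geq1$ with the following property. Let $r,n$ be positive integers, $A=2rn+1$ and
\[
0<\delta\leq\bigl(C_0\,2^{nA}\exp(A)\bigr)^{-10^{n+2}}.
\]
Let $I_1,\ldots,I_n$ be disjoint non-empty finite sets, and for $i$ in their union let $\mathbf e_i$ be a random subset of a finite set $U$ with $|\mathbf e_i|\leq r$. Suppose that for all $s\leq n$ and all distinct $v,v'\in U$,
\[
\max_{i\in I_s}\Prob(v\in\mathbf e_i)\leq\frac{\delta}{|I_s|^{1/2}},\qquad
\sum_{i\in I_s}\Prob(v,v'\in\mathbf e_i)\leq\delta,\qquad
\sum_{i\in I_s}\Prob(v\in\mathbf e_i)=2^{1-s}\ln2.
\]
Then there are sets $e_i$, each empty or a possible value of $\mathbf e_i$, whose union misses at most $2^{1-n}|U|$ elements of $U$.
\end{lemma}

\begin{proof}
This is \cite[Theorem 3]{FGKMT} with $D=1$, $\kappa=2^{-n}$ and $P_s(v)=2^{-s}$, its conclusion being applied to one-element sets.
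\end{proof}

\begin{corollary}\label{cover}
Let $|U|,|I|\leq y$, and let $\mathbf e_i$, $i\in I$, be random subsets of $U$ of size at most $\sqrt{\ln y}$. Suppose that for all distinct $v,v'\in U$,
\[
\max_{i\in I}\Prob(v\in\mathbf e_i)\leq y^{-3/4},\qquad
\sum_{i\in I}\Prob(v,v'\in\mathbf e_i)\leq y^{-1/4},\qquad
\sum_{i\in I}\Prob(v\in\mathbf e_i)\geq2.
\]
Then one can choose possible values of the $\mathbf e_i$ whose union misses $O(2^{-\sqrt{\ln_2y}}|U|)$ elements of $U$.
\end{corollary}

\begin{proof}
Let $n=\lfloor\sqrt{\ln_2y}\rfloor$, $r=\lfloor\sqrt{\ln y}\rfloor$ and $\delta=y^{-1/4}$. The condition on $\delta$ holds because $10^{n+2}nA=(\ln y)^{1/2+o(1)}$.

Place each $i\in I$ independently in $I_s$ with probability $2^{-s}$, $s\leq n$, and discard it otherwise. The sum $\sum_{i\in I_s}\Prob(v\in\mathbf e_i)$ has mean at least $2^{1-s}$ and terms at most $y^{-3/4}$. By Chernoff's inequality it is less than $2^{1-s}\ln2$ with probability at most $\exp(-\sqrt y)$. So for some choice of the $I_s$ all these sums are at least $2^{1-s}\ln2$.

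We turn these inequalities into equalities by deleting $v$ from $\mathbf e_i$, $i\in I_s$, with a suitable probability depending on $v$ and $s$. Now apply Lemma \ref{nibble}, and note that each set it provides is contained in a possible value of the original $\mathbf e_i$.
\end{proof}

From now on,
\[
\lambda=\exp(\ln_3y\ln_4y)=(\ln_2y)^{\ln_4y},\qquad m=\lambda y\ln y,\qquad u=15\ln_3y.
\]
We need an analogue of Lemma \ref{size} for smooth numbers. Put $z_2=y^{1/(\ln_2y)^2}$, so that $z_0<z_2<z_1$. Let $W_2$ be the set of $n\in V_2$ for which the product of the distinct prime factors of $n$ exceeding $z_2$ is at least $\sqrt y$.

\begin{lemma}\label{smooth}
We have $|V_2\setminus W_2|=o(y/\ln y)$. Uniformly for $1\leq v\leq m$, the number of $n\in W_2\setminus\{v\}$ with $n\equiv v\pmod p$, averaged over the primes $p\in(y/4,y/2]$, is $o(K_0)$.
\end{lemma}

\begin{proof}
If $n\in V_2\setminus W_2$, then $n\leq y^{7/8}$, or $n$ is divisible by the square of a prime exceeding $z_2$, or $n$ has a $z_2$-smooth divisor greater than $y^{3/8}$. The first two cases give $O(y^{7/8}+m/z_2)$ numbers. With $\eta=1/\ln z_2$, the third case gives at most
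\[
m\,y^{-3\eta/8}\prod_{q\leq z_2}(1-q^{\eta-1})^{-1}\ll m\ln y\,\exp\left(-\tfrac38(\ln_2y)^2\right).
\]
This proves the first assertion.

For those $i\geq0$ with $s_i=2^iu\leq(\ln_2y)^2$ put
\[
H_i=(y^{1/(2s_i)},y^{1/s_i}],\qquad r_i=\left\lceil\frac{s_i}{5(i+1)^2}\right\rceil\geq\frac u{12}.
\]
There are $O(\ln_3y)$ such intervals, and they cover $(z_2,z_1]$. Since $\sum_{i\geq0}1/(5(i+1)^2)<1/2$, each $n\in W_2$ is divisible, for some $i$, by a product $d$ of $r_i$ distinct primes from $H_i$. Such a $d$ is at most $y^{1/5+1/u}\leq y^{1/4}$.

Write $n=v+lp$, where $0<|l|\leq4\lambda\ln y$, and fix $l$. Every $d$ as above is coprime to $l$, so the condition $d\mid v+lp$ places $p$ in a single class modulo $d$. By the Brun--Titchmarsh inequality, it holds for a proportion $O(1/\varphi(d))$ of our primes. As $\sum_{q\in H_i}1/(q-1)\leq1$, the proportion of $p$ with $v+lp\in W_2$ is
\[
\ll\sum_i\frac1{r_i!}\leq\exp\left(-(1+o(1))\frac u{12}\ln u\right)=\lambda^{-5/4+o(1)}.
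\]
Summation over $l$ gives $\lambda^{-1/4+o(1)}\ln y=o(K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $B$ be a large absolute integer constant. For part i) take $h=B$ and $k=1$, and for part ii) take $h=1$ and $k=B$.

By Lemma \ref{smooth}, we may apply Lemma \ref{main} with $W=W_2$, $Q=y/4$ and $K=K_0$. For $v\in W_2$ we have $v_*^\tau\geq\exp(u/2)\geq(\ln_2y)^7$, so the right side of \eqref{degree} exceeds $(\ln_2y)^2$.

Next, for each integer $i$ with $(\ln_2y)^{1/4}\leq i\leq(\ln_2y)^{1/2}$ put
\[
Q_i=y/2^i,\qquad K_i=4^i.
\]
Then $\ln_2y\leq K_i\leq\sqrt{\ln y}$. The intervals $(Q_i,2Q_i]$ are disjoint and lie in $(y/\ln y,\,y/\ln_2y]$. Let $\mathcal R$ be the set of primes in their union. For $Q=Q_i$ the average in Lemma \ref{size} is $O(2^i\lambda(\ln_2y)^4)=o(K_i)$. So Lemma \ref{main} applies with $W=V_1$, $Q=Q_i$ and $K=K_i$. If $v$ satisfies \eqref{degree} for all these $i$, then
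\begin{equation}\label{total}
k\sum_{p\in\mathcal R}\mu_p(v\bmod p)\geq\frac{chk}{u\ln4}\sum_i\frac1i=\frac{cB}{60\ln4}(1+o(1))\geq2,
\end{equation}
provided that $B$ is large enough.

Since $1/K_0+\sum_i1/K_i=o(1)$, the expected total number of exceptions in all these applications of Lemma \ref{main} is $o(y/\ln y)$. Also
\[
|V_1|\leq m\sum_{y_0<q\leq m}\frac1q\ll\frac{m\ln_2y}{\ln y},
\]
so \eqref{upper} with $K=K_0$ gives
\[
\E|V_1\cap S|\ll\frac{mu(\ln_2y)^2}{(\ln y)^2}=o\left(\frac{\lambda^2y}{\ln y}\right).
\]
By Markov's inequality we can fix an outcome of the first step with $o(y/\ln y)$ exceptions and with $|V_1\cap S|\leq\lambda^2y/\ln y\leq y$.

Draw one class for each prime $p\in(y/4,y/2]$ independently according to $\mu_p$. A non-exceptional element of $W_2\cap S$ is missed with probability at most $\exp(-(\ln_2y)^2)$. Together with Lemma \ref{smooth}, this shows that some choice covers all but $o(y/\ln y)$ elements of $V_2\cap S$.

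Let $U$ be the set of non-exceptional elements of $V_1\cap S$ and put $I=\mathcal R\times\{1,\ldots,k\}$. For $(p,s)\in I$ let $\mathbf e_{p,s}$ be the intersection of $U$ with a class drawn according to $\mu_p$, or the empty set with the remaining probability. These sets have at most $\sqrt{\ln y}$ elements, and each contains a given $v$ with probability at most $y^{-9/10}$. Two distinct elements of $U$ are congruent modulo at most one prime of $\mathcal R$. Hence the second sum condition of Corollary \ref{cover} follows from \eqref{total}, and the first holds with the bound $ky^{-9/10}$. We obtain $k$ classes for each $p\in\mathcal R$ which miss only
\[
O\left(2^{-\sqrt{\ln_2y}}\,\frac{\lambda^2y}{\ln y}\right)=o\left(\frac y{\ln y}\right)
\]
elements of $U$. The third step completes the covering.

In part i) the repeated primes lie in $(z_0,z_0^B]$. They are less than $(\ln y)^{100B}$ and have reciprocal sum $\ln B+o(1)$. In part ii) they lie in $\mathcal R$ and are used $B$ times each. So we may take $C=100B$.
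\end{proof}

\begin{remark}
The repeated primes are needed only for the last inequality in \eqref{total}. With $h=k=1$ the argument still gives each element a total weight bounded below by a positive constant. A covering of this kind needs weight at least $1$, and we do not see how to obtain it.
\end{remark}

Finally, we restate our results in terms of the function of Kalmynin and Konyagin. Recall that $j_f(N)$ is the greatest $m$ such that, for some natural $x$, none of $x+f(1),\ldots,x+f(m)$ is coprime to $N$. If $f(t)\equiv t\pmod p$ for all $p\leq y$, then $j_f(P(y))=j(P(y))$.

\begin{corollary}
For every large $y$ there is a quadratic polynomial $f\in\mathbb Z[t]$, depending on $y$, such that $f(t)\equiv t\pmod p$ for all primes $p$ with $\exp((\ln_2y)^5)<p\leq y$, and
\[
j_f(P(y))\gg\frac{y(\ln y)^2}{(\ln_2y)^{11}}.
\]
If the congruence is required for all primes $p$ with $(\ln y)^C<p\leq y$, one can achieve $j_f(P(y))\gg y\ln y\,(\ln_2y)^{\ln_4y}$.
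\end{corollary}

\begin{proof}
Let $z$ be the lower end of the stated range, and take $x,x'$ from the definition of $J(y,z)$. By the Chinese remainder theorem, choose $f$ congruent to $(t+x)(t+x')$ modulo each $p\leq z$ and to $t$ modulo each $p\in(z,y]$. Choose also a natural number $x''$ congruent to $0$ modulo the former primes and to $x$ modulo the latter. Then $(x''+f(i),P(y))>1$ for $1\leq i\leq J(y,z)$, and it remains to apply Theorems \ref{T1} and \ref{T2}.
\end{proof}

\end{document}
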